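\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

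\title{A Toda equation for enumeration of hypermaps with three weighted profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study integrability of the enumeration of hypermaps in which the degrees of black vertices, white vertices, and faces are all weighted, that is, of triple Hurwitz numbers. The answer depends on the Hankel ranks $d_1,d_2,d_3$ of the three sequences of weights. First, we find all ranks of two of the weights for which the generating function is a KP or DKP tau function of the third one. Besides the hypergeometric family there is exactly one more, and it is Pfaffian. Second, for $1/d_1+1/d_2+1/d_3>1$ we prove a closed Toda equation whose terms are labelled by roots of an ADE root system.

The equation computes the numbers in all genera in polynomial time. It covers families of maps with constraints on both vertices and faces, for instance, triangulations of minimal degree five.
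\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\gamma$ be a hypermap, that is, a connected bicolored graph cellularly embedded in a closed oriented surface. Its \emph{passport} consists of three partitions $\mu^1,\mu^2,\mu^3$ of the number $E$ of edges, listing the degrees of black vertices, white vertices, and faces (a face of degree $k$ has $2k$ sides). The \emph{triple Hurwitz numbers} are
\begin{equation}
H(\mu^1,\mu^2,\mu^3)=\sum_{\gamma\text{ with passport }(\mu^1,\mu^2,\mu^3)}\frac1{|\Aut(\gamma)|},
\end{equation}
and the genus of the surface is determined by
\begin{equation}\label{eq:euler}
2g-2=E-\ell(\mu^1)-\ell(\mu^2)-\ell(\mu^3).
\end{equation}
Take three sequences of weights $q^{(i)}=(q^{(i)}_1,q^{(i)}_2,\dots)$. The Frobenius character formula gives
\begin{align}
F&=\sum_{E\ge1}\ \sum_{\mu^1,\mu^2,\mu^3\vdash E}t^E\,H(\mu^1,\mu^2,\mu^3)\,q^{(1)}_{\mu^1}q^{(2)}_{\mu^2}q^{(3)}_{\mu^3},\\
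Z=\exp F&=\sum_\lambda t^{|\lambda|}\,\frac{s_\lambda(q^{(1)})\,s_\lambda(q^{(2)})\,s_\lambda(q^{(3)})}{s_\lambda(\delta)},\label{eq:Z}
\end{align}
where the Schur functions are written in power sums and $\delta=(1,0,0,\dots)$.

If one of the weights is constant, then $Z$ is a hypergeometric tau function of the 2-Toda hierarchy~\cite{OS}, as is the series of double Hurwitz numbers~\cite{Oko}. This integrability is the source of the all-genus recurrences for triangulations, maps, hypermaps, and constellations in~\cite{GJ,CC,KZ,Lou}, and of the polynomial-time algorithm for classical Hurwitz numbers in~\cite{DYZ}. With three nontrivial weights KP integrability is lost~\cite{AMMN}, and it has been unclear whether anything replaces it. The differential equations found for the full series in~\cite{BD} are of a different kind. The question already arises for ordinary maps, where one weight is spent on making all white vertices bivalent. Thus the recurrences above control the degrees of vertices or of faces, but not both. Simultaneous constraints are a well-known difficulty even in genus zero, see~\cite{Ber} and~\cite[Question 7.3]{BM}.

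To formulate the results, we say that a weight $q$ has \emph{rank at most} $d$ if
\begin{equation}\label{eq:AB}
\sum_{k\ge1}q_ku^{-k}=\frac{A(u)}{B(u)},\qquad B\text{ monic},\quad \deg A<\deg B=d.
\end{equation}
Equivalently, the Hankel matrix $(q_{a+b+1})_{a,b\ge0}$ has rank at most $d$. Every weight has rank at most $\infty$. Constant weights have rank $1$, and weights depending only on the parity of $k$ have rank at most $2$. The conditions ``degree $d$'', ``degree at least $d$'', and ``degree in a given class modulo $d$'' have rank $d$.

Our first result, Theorem~\ref{thm:pfaffian}, treats $q^{(1)}$ as the times of a hierarchy. The function $Z$ is a KP tau function for all $q^{(2)},q^{(3)}$ of ranks at most $d_2,d_3$ only in the classical case $\min(d_2,d_3)=1$. It is a DKP (Pfaff lattice) tau function in exactly one further case, $d_2=d_3=2$.

The main result is a closed equation for $Z$ that holds whenever
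\begin{equation}\label{eq:spherical}
\frac1{d_1}+\frac1{d_2}+\frac1{d_3}>1.
\end{equation}
A generic weight of rank $d_i$ can be written as
\begin{equation}\label{eq:miwa}
q^{(i)}_k=\sum_{a=1}^{d_i}N_{i,a}\,u_{i,a}^k,
\end{equation}
and we regard $Z=Z(\bN)$ as a function of $\bN=(N_{i,a})$ at fixed $u_{i,a}$. Consider the integer vectors $\alpha=(n_{i,a})$ for which $n=\sum_an_{i,a}$ does not depend on $i$. We call $n$ the \emph{level} of $\alpha$, and set
\begin{equation}
(\alpha,\alpha)=\sum_{i,a}n_{i,a}^2-n^2.
\end{equation}
This is the root lattice of the star-shaped Dynkin diagram with arms of lengths $d_i-1$, and~\eqref{eq:spherical} says that it is positive definite. Let $R^+$ be the finite set of vectors with $(\alpha,\alpha)=2$ and $n>0$. With $\vartheta=t\partial_t$, the equation reads
\begin{equation}\label{eq:toda}
Z\,\vartheta^2Z-(\vartheta Z)^2=\sum_{\alpha\in R^+}(-1)^{n-1}n^2\,t^{n^2}\,C_\alpha\,Z(\bN+\alpha)\,Z(\bN-\alpha),
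\end{equation}
where
\begin{equation}\label{eq:C}
C_\alpha=\prod_{i=1}^3\Bigl(\prod_a u_{i,a}^{n_{i,a}^2}\,[N_{i,a}]_{n_{i,a}}\prod_{a<b}(u_{i,a}-u_{i,b})^{2n_{i,a}n_{i,b}}\Bigr),
\qquad
[N]_k=\prod_{|j|<k}(N+j)^{k-|j|}.
\end{equation}
For $d_1=d_2=d_3=1$ this is the usual Toda equation. The complete list of cases is as follows; here $n_{\max}$ is the largest level of a root.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|l}
(d_1,d_2,d_3)&\text{type}&n_{\max}&|R^+|&\text{a family of maps that is covered}\\ \hline
(1,d,d')&A_{d+d'-1}&1&dd'&\text{classical families}\\
(2,2,d),\ d\ge2&D_{d+2}&2&4d+\binom d2&\text{vertices weighted by parity, faces of rank }d\\
(2,3,3)&E_6&3&29&\text{all vertices and faces of degree }\ge3\\
(2,3,4)&E_7&4&53&\text{quadrangulations of minimal degree }\ge3\\
(2,3,5)&E_8&6&106&\text{triangulations of minimal degree }\ge5
\end{array}
\end{equation}
Loops and multiple edges are allowed. Theorem~\ref{thm:confluent} extends~\eqref{eq:toda} to all weights of the given ranks, including $d=\infty$ in types $A$ and $D$. The equation determines $Z$, and it gives a polynomial-time algorithm in all genera at once (Corollary~\ref{cor:poly}), while~\eqref{eq:Z} requires a sum over all partitions of $E$.

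We do not obtain a closed equation when~\eqref{eq:spherical} fails. For those ranks our only result is the negative part of Theorem~\ref{thm:pfaffian}.

\subsection{Digression on related constructions}
Our starting point is the proof of BKP integrability for the spin count of hypermaps by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite[Section 2]{ABDKS}. Their series has the shape~\eqref{eq:Z} with Schur $Q$-functions, and it is not hypergeometric. They notice that an Euler operator turns the two-row coefficients of each specialization into a matrix of rank two. A Pfaffian identity then shows that the product of two specializations, divided by the value at $\delta$, is again a system of spinor coordinates. We carry this idea over to ordinary Schur functions, and then replace the Pfaffian identity by a bilinear identity that allows higher ranks.

Writing~\eqref{eq:Z} as a sum of three determinants over a Vandermonde goes back to the work on dually weighted graphs~\cite{DFI,KSW}. A bilinear sum over roots is the form of the Casimir equations of Kac and Wakimoto~\cite{KW}. In conformal matrix models such equations arise because the Casimir commutes with screening operators~\cite{KMMMP,Kos}. Our Proposition~\ref{prop:poles} is an elementary substitute for this commutation and was suggested by it.

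The closest earlier results concern the orbifold lines $\mathbb P^1_{d_1,d_2,d_3}$. Their genus zero Gromov--Witten potentials are expressed through hypermaps with degrees \emph{bounded} by $d_1,d_2,d_3$~\cite{Ros}. Under condition~\eqref{eq:spherical}, their descendant potentials satisfy ADE Hirota equations, by Milanov, Shen, and Tseng~\cite{MST}; see also~\cite{CM}. Bounded degrees correspond to $B=u^d$ in~\eqref{eq:AB}, and then~\eqref{eq:euler} and~\eqref{eq:spherical} leave only finitely many hypermaps, all of them planar. The weights considered here allow unbounded degrees and every genus. To our knowledge, \eqref{eq:toda} is new outside type $A$.

\subsection{Plan of the paper}
In Section~\ref{sec:pf} we compute the rank of the matrix of hook coefficients, prove Pfaffian integrability in rank two, and show that it goes no further.

In Section~\ref{sec:cover} we lift a pair of partitions to a configuration of points on a double cover of the line. Summation over the sheets removes all poles in the position of the branch points. We also find the leading terms of the relevant determinants when the cover degenerates.

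In Section~\ref{sec:toda} we combine these two facts. The vanishing of one Laurent coefficient is exactly~\eqref{eq:toda}. We then pass to degenerate weights and give examples.

\subsection{A guide to the Appendices}
Appendix~\ref{app:sign} computes a sign used in Section~\ref{sec:cover}. Appendix~\ref{app:wishart} is independent of the Toda equation. There the Pfaffian identity gives the joint eigenvalue density for a family of doubly correlated Wishart matrices.

\section{Pfaffian integrability for enumeration of hypermaps}\label{sec:pf}

In this section we write $(p,q,r)$ for $(q^{(1)},q^{(2)},q^{(3)})$ and fix $t\ne0$. Thus
\begin{equation}
Z=\sum_\lambda c_\lambda\,s_\lambda(p),\qquad c_\lambda=t^{|\lambda|}\frac{s_\lambda(q)s_\lambda(r)}{s_\lambda(\delta)}.
\end{equation}

\subsection{Hook coefficients}
In Frobenius notation $\lambda=(a_1,\dots,a_k\,|\,b_1,\dots,b_k)$, the Giambelli formula reads $s_\lambda=\det(s_{(a_i|b_j)})$. Moreover,
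\begin{equation}\label{eq:hooks}
1+(x-y)\sum_{a,b\ge0}s_{(a|b)}(q)\,x^a(-y)^b=\frac{h(x)}{h(y)},\qquad h(x)=\exp\sum_{k\ge1}\frac{q_kx^k}{k},
\end{equation}
see~\cite[Section I.3]{Mac}. Put
\begin{equation}
X_{ab}=(a+b+1)\,s_{(a|b)}(q),\qquad Y_{ab}=(a+b+1)\,s_{(a|b)}(r).
\end{equation}

\begin{lemma}\label{lem:rank}
The matrix $X$ has the same rank as the Hankel matrix $(q_{a+b+1})$, and their leading principal minors agree up to sign.
\end{lemma}

\begin{proof}
Apply $x\partial_x+y\partial_y$ to~\eqref{eq:hooks} and divide by $x-y$. This gives
\begin{equation}\label{eq:X}
\sum_{a,b\ge0}X_{ab}\,x^a(-y)^b=\frac{h(x)}{h(y)}\sum_{a,b\ge0}q_{a+b+1}\,x^ay^b .
\end{equation}
Multiplication by $h(x)$ and by $1/h(y)$ are unitriangular operations on rows and on columns.
\end{proof}

Introduce two copies of $\Z_{\ge0}$, with elements denoted by $a$ and $\bar b$. Set $x_a=a+\frac12$, $x_{\bar b}=-b-\frac12$, $g_a=a!\,t^{a+1}$, and $g_{\bar b}=b!\,t^b$. Since $(a+b+1)s_{(a|b)}(\delta)=1/(a!\,b!)$, we have
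\begin{equation}\label{eq:c}
c_\lambda=\prod_{i=1}^kg_{a_i}g_{\bar b_i}\cdot
\frac{\det\Bigl(\dfrac{X_{a_ib_j}}{x_{a_i}-x_{\bar b_j}}\Bigr)\det\Bigl(\dfrac{Y_{a_ib_j}}{x_{a_i}-x_{\bar b_j}}\Bigr)}{\det\Bigl(\dfrac1{x_{a_i}-x_{\bar b_j}}\Bigr)}.
\end{equation}

\subsection{KP and DKP integrability}
We use the description of the hierarchies by coordinates on the big cell, see~\cite{JM,KvdL}.

\begin{definition}
A series $\sum_\lambda c_\lambda s_\lambda(p)$ with $c_\emptyset=1$ is a \emph{KP tau function} if $c_\lambda=\det(c_{(a_i|b_j)})$ for all $\lambda$. It is a \emph{DKP tau function} if there is a skew-symmetric matrix $M$, indexed by the two copies of $\Z_{\ge0}$, such that for all $\lambda$
\begin{equation}\label{eq:DKP}
c_\lambda=(-1)^{\binom k2}\Pf\bigl(M|_{a_1,\dots,a_k,\bar b_1,\dots,\bar b_k}\bigr).
\end{equation}
\end{definition}

Condition~\eqref{eq:DKP} says that the series is the charge zero component of a pure spinor. The KP tau functions are obtained for $M_{aa'}=M_{\bar b\bar b'}=0$.

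For numbers $x_1,\dots,x_{2k}$ and vectors $v_s=(v_s',v_s'')\in\C^2$, put
\[
\mathsf V(x;v)=\det\bigl[x_s^jv_s'\ \big|\ x_s^jv_s''\bigr]_{1\le s\le2k,\ 0\le j<k}.
\]
Let $\langle v,w\rangle=v'w''-v''w'$, and let $\Delta$ denote the Vandermonde product. We use two identities of Okada~\cite{Oka}, see also~\cite[Theorem 1.1]{IOTZ}:
\begin{align}
\det\Bigl(\frac{\langle v_i,v_{k+j}\rangle}{x_i-x_{k+j}}\Bigr)_{i,j=1}^k&=\pm\frac{\mathsf V(x;v)}{\prod_{i,j}(x_i-x_{k+j})},\label{eq:okada1}\\
\Pf\Bigl(\frac{\langle v_s,v_{s'}\rangle\langle w_s,w_{s'}\rangle}{x_s-x_{s'}}\Bigr)_{s,s'=1}^{2k}&=\pm\frac{\mathsf V(x;v)\,\mathsf V(x;w)}{\Delta(x)}.\label{eq:okada2}
\end{align}
The signs depend only on $k$. The second identity is a form of the one used in~\cite{ABDKS}.

\begin{theorem}\label{thm:pfaffian}
Let $d_2,d_3\in\{1,2,\dots,\infty\}$, and let $q,r$ range over all weights of ranks at most $d_2,d_3$.
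\begin{enumerate}
\item $Z$ is always a KP tau function of $p$ if and only if $\min(d_2,d_3)=1$.
\item $Z$ is always a DKP tau function of $p$ if and only if $\min(d_2,d_3)=1$ or $d_2=d_3=2$.
\end{enumerate}
In the remaining cases the corresponding property fails for generic $q,r$.
\end{theorem}

\begin{proof}
If $Y$ has rank at most one, then its factors come out of the determinant in~\eqref{eq:c} and the two Cauchy determinants cancel. Hence $c_\lambda=\det(c_{(a_i|b_j)})$. The same applies to $X$.

Let $d_2=d_3=2$. By Lemma~\ref{lem:rank}, there are vectors in $\C^2$ with $X_{ab}=\langle v_a,v_{\bar b}\rangle$ and $Y_{ab}=\langle w_a,w_{\bar b}\rangle$. By~\eqref{eq:okada1} and Cauchy's formula, the fraction in~\eqref{eq:c} equals $\pm\mathsf V(x;v)\mathsf V(x;w)/\Delta(x)$. By~\eqref{eq:okada2}, we obtain~\eqref{eq:DKP} with
\begin{equation}
M_{ss'}=g_sg_{s'}\,\frac{\langle v_s,v_{s'}\rangle\langle w_s,w_{s'}\rangle}{x_s-x_{s'}},
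\end{equation}
up to a sign depending only on $k$. Taking $v_a=w_a=(1,0)$ and $v_{\bar b}=w_{\bar b}=(0,1)$ shows that the sign is as stated.

For the converse, let $I=(a,a')$ and $J=(b,b')$, and denote by $X_{IJ},Y_{IJ}$ the corresponding $2\times2$ minors. Expanding~\eqref{eq:c} for $k=2$ gives, for arbitrary $q$ and $r$,
\begin{equation}\label{eq:defect}
c_{(a,a'|b,b')}-c_{(a|b)}c_{(a'|b')}+c_{(a|b')}c_{(a'|b)}
=\frac{g_ag_{a'}g_{\bar b}g_{\bar b'}}{(a-a')(b-b')}\,X_{IJ}Y_{IJ}.
\end{equation}
For a KP tau function the left-hand side vanishes. For $I=J=(1,0)$ we have $X_{IJ}Y_{IJ}=(q_1q_3-q_2^2)(r_1r_3-r_2^2)$, which is generically nonzero if $d_2,d_3\ge2$. This proves (1).

For a DKP tau function the left-hand side of~\eqref{eq:defect} equals $-M_{aa'}M_{\bar b\bar b'}$. So the $3\times3$ matrix $(X_{IJ}Y_{IJ})$, with $I,J\subset\{0,1,2\}$, has rank at most one. Take $q_k=\sigma(1+2^k)$ with small $\sigma\ne0$. This weight has rank two, so $(X_{IJ})$ has rank one. Its entries are nonzero, since $X_{ab}=(-1)^bq_{a+b+1}+O(\sigma^2)$ by~\eqref{eq:X}. Take $r_k=\delta_{k,3}$, of rank three. By Lemma~\ref{lem:rank}, the upper left $3\times3$ block of $Y$ is invertible, and hence so is $(Y_{IJ})$. Therefore $(X_{IJ}Y_{IJ})$ is invertible. By specialization, the DKP property fails generically whenever $d_2\ge2$ and $d_3\ge3$, and likewise with $d_2$ and $d_3$ exchanged.
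\end{proof}

\section{Determinantal representations and the double cover}\label{sec:cover}

\subsection{Confluent determinants}
For functions $f_1,\dots,f_d$ on $\Z_{\ge0}$, nonnegative integers $\bN=(N_1,\dots,N_d)$ with sum $N$, and an $N$-element set $S\subset\Z_{\ge0}$, put
\begin{equation}
\sD_\bN(S)=\det\bigl[x^jf_a(x)\bigr]_{x\in S,\ 1\le a\le d,\ 0\le j<N_a}.
\end{equation}
Rows are ordered increasingly, and columns lexicographically in $(a,j)$. We associate with $S$ the partition $\lambda$ such that $S=\{\lambda_j+N-j\}_{j=1}^N$. Two cases are needed.

For $d=1$ and $f(x)=1/x!$, the dimension formula gives $\sD_N(S)=s_\lambda(\delta)$.

For $f_a(x)=u_a^x$ with distinct nonzero $u_a$, the confluent form of the bialternant formula gives
\begin{equation}\label{eq:weyl}
\sD_\bN(S)=\nu_\bN\,s_\lambda(q),\qquad q_k=\sum_aN_au_a^k,
\end{equation}
where $\nu_\bN=\sD_\bN(\{0,\dots,N-1\})$ is the confluent Vandermonde determinant
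\[
\nu_\bN=\prod_a\Bigl(u_a^{\binom{N_a}2}\prod_{j<N_a}j!\Bigr)\prod_{a<b}(u_b-u_a)^{N_aN_b}.
\]
Consequently, for an integer vector $\bn$ with $|n_a|\le N_a$,
\begin{equation}\label{eq:nu}
\frac{\nu_{\bN+\bn}\,\nu_{\bN-\bn}}{\nu_\bN^2}=\prod_au_a^{n_a^2}\,[N_a]_{|n_a|}\prod_{a<b}(u_a-u_b)^{2n_an_b}.
\end{equation}
This is the origin of the constants~\eqref{eq:C}.

\subsection{The double cover}
Consider the double cover of the $x$-line
\begin{equation}\label{eq:cover}
\zeta+\bar\zeta=x-z,\qquad \zeta\bar\zeta=\eps,
\end{equation}
with the involution $\zeta\leftrightarrow\bar\zeta$. We treat $z$ and $\eps$ as indeterminates and work in the field $\C(z)((\eps))$. The two values of $\zeta$ over a point $x$ are
\begin{equation}\label{eq:zeta}
\zeta_x^+=x-z-\frac{\eps}{x-z}+O(\eps^2),\qquad \zeta_x^-=\eps\,\theta_x,\qquad\text{where }\theta_x=1/\zeta_x^+ .
\end{equation}

Let $S,S'\subset\Z_{\ge0}$ have cardinalities $N+n$ and $N-n$. We call $n$ the \emph{level} of the pair. The pair defines a \emph{configuration} of $2N$ points on the cover: $\zeta_x^+$ for $x\in S$, and $\zeta_x^-$ for $x\in S'$.

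Let $V=(\varphi_1,\dots,\varphi_N)$ be a system of functions on $\Z_{\ge0}$, and let $\Phi_S=(\varphi_l(x))_{x\in S,\,l\le N}$. Define
\begin{equation}\label{eq:D}
\cD_V(S,S')=\det\begin{pmatrix}\zeta^+\Phi_S&\Phi_S\\ \zeta^-\Phi_{S'}&\Phi_{S'}\end{pmatrix},
\qquad
\tD_V(S,S')=\det\begin{pmatrix}\Phi_S&\theta\,\Phi_S\\ \eps\theta\,\Phi_{S'}&\Phi_{S'}\end{pmatrix},
\end{equation}
where $\zeta^\pm$ and $\theta$ multiply the row of $x$ by $\zeta_x^\pm$ and $\theta_x$. Thus $\cD_V=\tD_V\prod_{x\in S}\zeta^+_x$.

\begin{lemma}\label{lem:basis}
For any function $f$, the columns $\zeta x^jf$, $x^jf$ with $0\le j<k$ can be replaced by $\zeta^{j+1}f$, $\bar\zeta^{\,j}f$, respectively, without changing a determinant.
\end{lemma}

\begin{proof}
By~\eqref{eq:cover}, the sequence $1,\zeta,x,\zeta x,x^2,\zeta x^2,\dots$ is related to $1,\zeta,\bar\zeta,\zeta^2,\bar\zeta^2,\zeta^3,\dots$ by a unitriangular matrix over $\C[z,\eps]$.
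\end{proof}

\subsection{Cancellation of poles}
Let $V_0=(x^j/x!)_{j<N}$, and let $V_1,V_2,V_3$ be \emph{arbitrary} systems of $N$ functions. Abbreviate $\cD_i=\cD_{V_i}(S,S')$. Define
\begin{equation}\label{eq:T}
\cT(S,S')=\phi^2\cdot\frac{\cD_1\cD_2\cD_3}{\cD_0}\cdot\prod\frac{\bar\zeta}{\zeta-\bar\zeta},
\qquad
\phi=\sum(\zeta-\bar\zeta),
\end{equation}
where the product and the sum run over the $2N$ points of the configuration. The proof below shows that $\cD_0\ne0$. Since four determinants occur, $\cT$ does not depend on the ordering of the points.

\begin{proposition}\label{prop:poles}
Fix disjoint finite sets $K,L\subset\Z_{\ge0}$ with $2|K|+|L|=2N$. The sum of $\cT(S,S')$ over all pairs with $S\cap S'=K$ and $S\cup S'=K\cup L$ belongs to $\C[z,\eps^{\pm1}]$.
\end{proposition}

\begin{proof}
The configurations in the sum contain both points over each $c\in K$ and one point $\zeta_y$ over each $y\in L$, chosen in all possible ways. We list the pairs over $K$ first, and then the points over $L$ in a fixed order.

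The two rows over $c\in K$ can be replaced by $(\Phi_{\{c\}},0)$ and $(0,\Phi_{\{c\}})$ at the cost of the factor $\zeta_c^+-\zeta_c^-$. Hence
\[
\cD_i=I_i\cdot\prod_{c\in K}(\zeta_c^+-\zeta_c^-),
\]
where $I_i$ is a polynomial in $(\zeta_y)_{y\in L}$ with constant coefficients, the same for all configurations. The points over $c$ contribute nothing to $\phi$. Their remaining contribution to~\eqref{eq:T} is
\[
(\zeta_c^+-\zeta_c^-)^2\cdot\frac{\zeta_c^-}{\zeta_c^+-\zeta_c^-}\cdot\frac{\zeta_c^+}{\zeta_c^--\zeta_c^+}=-\eps .
\]

Let $|L|=2k$. The span of $V_0$ has the basis consisting of $x^j/x!$ for $j<|K|$ and of $x^j\prod_{c\in K}(x-c)/x!$ for $j<k$. In this basis $I_0$ is block triangular. Together with Lemma~\ref{lem:basis}, this gives
\[
I_0=\mathrm{const}\cdot\det\bigl[\zeta_yy^j\,\big|\,y^j\bigr]_{y\in L,\,j<k}
=\mathrm{const}\cdot\eps^{\binom k2}\prod_{y\in L}\zeta_y^{1-k}\prod_{y<y'}(\zeta_y-\zeta_{y'})
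\]
with nonzero constants. Now
\[
(\zeta_y-\zeta_{y'})\Bigl(1-\frac{\eps}{\zeta_y\zeta_{y'}}\Bigr)=y-y'
\]
is a nonzero number. Therefore $1/I_0$ is a Laurent polynomial in $\eps$ and the $\zeta_y$.

We conclude that $\cT=G/\prod_{y\in L}(\zeta_y-\bar\zeta_y)$, where $G$ is a fixed Laurent polynomial in $\eps$ and the $\zeta_y$. For a Laurent polynomial $G$ in one variable $\zeta$, the sum over the two sheets is
\[
\frac{G(\zeta)-G(\bar\zeta)}{\zeta-\bar\zeta}.
\]
This is a polynomial in $\zeta+\bar\zeta$ and $\eps^{\pm1}$, and $\zeta_y+\bar\zeta_y=y-z$. Applying this to each $y\in L$ proves the proposition.
\end{proof}

\subsection{Leading terms}
The coefficient of each power of $\eps$ in $\tD_V$ is a rational function of $z$. All estimates in $z$ below refer to the expansions of these coefficients at $z=\infty$.

\begin{lemma}\label{lem:level0}
At level zero, for any system $V$,
\[
\tD_V(S,S')=\det\Phi_S\,\det\Phi_{S'}\,\bigl(1-N\eps z^{-2}\bigr)+\eps\,O(z^{-3})+O(\eps^2).
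\]
\end{lemma}

\begin{proof}
A term of the determinant contains equally many entries from the two off-diagonal blocks. So the coefficient of $\eps^1$ is a bilinear expression in the quantities $\theta_x|_{\eps=0}=-z^{-1}+O(z^{-2})$. Its leading term can be computed by replacing all $\theta_x$ by the constant $-z^{-1}$. After this replacement the determinant equals $(1-\eps z^{-2})^N\det\Phi_S\det\Phi_{S'}$.
\end{proof}

Let $e_d(n)$ be the minimum of $\sum_an_a^2$ over $\bn\in\Z^d$ with $\sum_an_a=n$. It is attained exactly on the \emph{balanced} vectors, whose entries differ by at most one. Note that
\begin{equation}\label{eq:e}
e_d(n)\ge n^2/d,\qquad e_d(n)\equiv n \pmod 2,\qquad e_1(n)=n^2.
\end{equation}

\begin{lemma}\label{lem:leveln}
Let $V=(x^jf_a)_{a\le d,\,j<N_a}$, where $N_a\ge|n|$ for all $a$, and put $e=e_d(n)$. At level $n$,
\[
\tD_V(S,S')=(-1)^{nN+\binom n2}\,\eps^{\frac{e-n}2}\Bigl(z^{-2e}\sum_{\bn}\sD_{\bN+\bn}(S)\,\sD_{\bN-\bn}(S')+O(z^{-2e-1})+O(\eps)\Bigr),
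\]
where the sum runs over the balanced vectors with $\sum_an_a=n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basis}, we may label the columns of $\cD_V$ by the pairs $(a,l)$ with $-N_a<l\le N_a$. The column $(a,l)$ is $\zeta^lf_a$ for $l\ge1$, and $\bar\zeta^{\,-l}f_a$ for $l\le0$. Put $w=x-z$. To leading order in $\eps$, its entries are
\[
\eps^{\max(0,-l)}\,w^{l}f_a(x)\quad\text{for }x\in S,\qquad\qquad
\eps^{\max(0,l)}\,w^{-l}f_a(x)\quad\text{for }x\in S'.
\]

Take the Laplace expansion along the rows of $S$. Suppose that in the block $a$ these rows receive a set $\Lambda_a$ of $N_a+n_a$ labels $l$, so that $\sum_an_a=n$. This block then contributes the power of $\eps$ with exponent $\binom{N_a+1}2-\sum_{l\in\Lambda_a}l$. For a given $n_a$, the exponent is minimal only for $\Lambda_a=\{l>-n_a\}$, and then it equals $\binom{n_a}2$. So the lowest total exponent is $(e-n)/2$, and it is attained once for each balanced $\bn$.

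For such a term, the two complementary minors have the columns
\[
w^{1-n_a}w^jf_a\quad(0\le j<N_a+n_a),\qquad\qquad w^{n_a}w^jf_a\quad(0\le j<N_a-n_a),
\]
respectively. In each block we can replace $w^j$ by $x^j$. Since $w=-z(1+O(z^{-1}))$, the product of the minors is
\[
(-z)^{N+n-2e}\bigl(\sD_{\bN+\bn}(S)\,\sD_{\bN-\bn}(S')+O(z^{-1})\bigr).
\]
The sign of the term is $(-1)^{nN+\binom n2}$, see Appendix~\ref{app:sign}. It remains to divide by $\prod_{x\in S}\zeta_x^+$, whose leading term is $(-z)^{N+n}$.
\end{proof}

\section{Sum over sheets and the proof of the Toda equation}\label{sec:toda}

\subsection{Generic weights}

\begin{theorem}\label{thm:toda}
Assume~\eqref{eq:spherical}. For the weights~\eqref{eq:miwa} with arbitrary complex $N_{i,a}$ and $u_{i,a}$, the series $Z$ satisfies~\eqref{eq:toda}.
\end{theorem}

We first record what positivity implies. For $n\ne0$, the minimal value of $(\alpha,\alpha)$ at level $n$ is
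\begin{equation}\label{eq:m}
m(n)=e_{d_1}(n)+e_{d_2}(n)+e_{d_3}(n)-n^2 .
\end{equation}
By~\eqref{eq:e} and~\eqref{eq:spherical}, it is positive and even. So either $m(n)\ge4$ and there are no roots of level $n$, or $m(n)=2$ and the roots of level $n$ are exactly the triples $\alpha=(\bn_1,\bn_2,\bn_3)$ of balanced vectors. Evaluating~\eqref{eq:m} shows that the second case occurs for $1\le|n|\le n_{\max}$, with $n_{\max}$ as in~\eqref{eq:table}.

\begin{proof}[Proof of Theorem~\ref{thm:toda}]
Fix $E\ge1$. The coefficients of $t^E$ on both sides of~\eqref{eq:toda} are polynomials in $N_{i,a}$ and $u_{i,a}$. Hence we may assume that the $N_{i,a}$ are integers not less than $2E$, and that the $u_{i,a}$ are distinct and nonzero.

Let $N_i=\sum_aN_{i,a}$, choose $N\ge\max_iN_i$, and put $M_i=N-N_i$. Let $V_i$ consist of the delta functions of the points $0,\dots,M_i-1$, followed by the functions
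\[
(x-M_i)^j\,u_{i,a}^{\,x-M_i},\qquad 1\le a\le d_i,\quad 0\le j<N_{i,a}.
\]
Consider all pairs $(S,S')$ with $|S|+|S'|=2N$ and
\begin{equation}\label{eq:energy}
\sum_{x\in S}x+\sum_{x\in S'}x=N(N-1)+E.
\end{equation}
They correspond bijectively to the triples $(n,\lambda,\mu)$ with $n^2+|\lambda|+|\mu|=E$, where $n$ is the level and $\lambda,\mu$ are the partitions associated with $S,S'$. Condition~\eqref{eq:energy} depends only on $S\cap S'$ and $S\cup S'$. By Proposition~\ref{prop:poles}, the sum of $\cT(S,S')$ over these pairs is therefore polynomial in $z$. In particular,
\begin{equation}\label{eq:vanish}
[z^{-2}]\,[\eps^1]\sum_{(S,S')}(-\eps)^{-N}\,\cT(S,S')=0,
\end{equation}
where $[z^{-2}]$ refers to the expansion at infinity. We compute this coefficient pair by pair.

Substituting~\eqref{eq:zeta} and $\cD_i=\tD_i\prod_{x\in S}\zeta_x^+$ into~\eqref{eq:T}, we obtain
\begin{equation}\label{eq:Tnorm}
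(-\eps)^{-N}\cT(S,S')=(-\eps)^n\,\phi^2\,\frac{\tD_1\tD_2\tD_3}{\tD_0}\prod_{x\in S}\frac1{1-\eps\theta_x^2}\prod_{x\in S'}\frac1{1-\eps\theta_x^2}.
\end{equation}
Also, $\phi=\sum_{x\in S}(\zeta_x^+-\zeta_x^-)-\sum_{x\in S'}(\zeta_x^+-\zeta_x^-)$, where
\begin{equation}\label{eq:phi}
\zeta_x^+-\zeta_x^-=x-z+2\eps\bigl(z^{-1}+xz^{-2}+O(z^{-3})\bigr)+O(\eps^2).
\end{equation}
Since $|n|,\ell(\lambda),\ell(\mu)\le E$ and $N_i\ge2E$, both $S$ and $S'$ contain the points $0,\dots,M_i-1$. Write $s^{(i)}_\lambda(\bN_i)$ for $s_\lambda(q^{(i)})$, and put $\nu=\nu_{\bN_1}\nu_{\bN_2}\nu_{\bN_3}\ne0$.

\smallskip
\emph{Level zero.} By~\eqref{eq:weyl}, we have $\det\Phi_S=\nu_{\bN_i}s^{(i)}_\lambda(\bN_i)$ for the system $V_i$. For $V_0$ we have $\det\Phi_S=s_\lambda(\delta)$. By Lemma~\ref{lem:level0}, the ratio of determinants in~\eqref{eq:Tnorm} contains the factor $1-2N\eps z^{-2}$. It is cancelled by the factor $1+2N\eps z^{-2}$ coming from the two products. By~\eqref{eq:phi},
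\[
\phi=(|\lambda|-|\mu|)(1+2\eps z^{-2})+\eps\,O(z^{-3})+O(\eps^2).
\]
Hence the contribution of the pair to~\eqref{eq:vanish} is
\begin{equation}\label{eq:contr0}
4\nu^2\,(|\lambda|-|\mu|)^2\,\frac{\prod_is^{(i)}_\lambda(\bN_i)\,s^{(i)}_\mu(\bN_i)}{s_\lambda(\delta)s_\mu(\delta)}.
\end{equation}

\smallskip
\emph{Level $n\ne0$.} In $\tD_i$, $i=1,2,3$, move the $2M_i$ rows of the points $0,\dots,M_i-1$ and the $2M_i$ columns of delta functions to the front. This produces the sign $(-1)^{M_i(N_i+n)+M_iN_i}=(-1)^{M_in}$. The matrix becomes block triangular, and the first block has determinant $\prod_{x<M_i}(1-\eps\theta_x^2)=1+O(\eps)$. Lemma~\ref{lem:leveln} applies to the second block, with $x$ and $z$ shifted by $M_i$ and with $N_i$ in place of $N$. It also applies to $\tD_0$, with $d=1$. So all four determinants carry the same sign $(-1)^{nN+\binom n2}$, which cancels in~\eqref{eq:Tnorm}.

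The lowest possible exponent of $\eps$ in~\eqref{eq:Tnorm} is
\[
n+\sum_{i=1}^3\frac{e_{d_i}(n)-n}2-\frac{n^2-n}2=\frac{m(n)}2\ge1 .
\]
Thus only the levels with $m(n)=2$ contribute to~\eqref{eq:vanish}, and only through their leading terms in $\eps$. For these levels, the ratio of determinants has order $z^{-2m(n)}=z^{-4}$, while $\phi^2=4n^2z^2+O(z)$ at $\eps=0$. By~\eqref{eq:weyl} and~\eqref{eq:nu}, the contribution of the pair is
\begin{equation}\label{eq:contrn}
4\nu^2\,(-1)^nn^2\sum_{\alpha}C_\alpha\,\frac{\prod_is^{(i)}_\lambda(\bN_i+\bn_i)\,s^{(i)}_\mu(\bN_i-\bn_i)}{s_\lambda(\delta)s_\mu(\delta)}.
\end{equation}
Here $\alpha=(\bn_1,\bn_2,\bn_3)$ runs over the roots of level $n$, and $C_{-\alpha}=C_\alpha$.

\smallskip
The sum of~\eqref{eq:contr0} over $|\lambda|+|\mu|=E$ is $8\nu^2\,[t^E]\bigl(Z\vartheta^2Z-(\vartheta Z)^2\bigr)$. In the sum of~\eqref{eq:contrn}, the roots $\alpha$ and $-\alpha$ contribute equally, so this sum is
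\[
8\nu^2\,[t^E]\sum_{\alpha\in R^+}(-1)^nn^2t^{n^2}C_\alpha\,Z(\bN+\alpha)Z(\bN-\alpha).
\]
Therefore~\eqref{eq:vanish} is the coefficient of $t^E$ in~\eqref{eq:toda}.
\end{proof}

\begin{remark}
Condition~\eqref{eq:spherical} is used only through the inequality $m(n)\ge2$. Without it, the identity~\eqref{eq:vanish} still holds, but subleading terms of the determinants enter, and we have no expression for them by shifts of $\bN$.
\end{remark}

\subsection{Degenerate weights}
Many weights of combinatorial interest have a denominator $B$ with multiple or zero roots, and cannot be written as in~\eqref{eq:miwa}. We now put~\eqref{eq:toda} in a form that is polynomial in $A$ and $B$.

Let $q$ be given by~\eqref{eq:AB}, and let $u_1,\dots,u_d$ be the roots of $B$ counted with multiplicities. Write $[y]=(y,y^2,y^3,\dots)$ and $[B]=\sum_a[u_a]$. For $n=kd+l$ with $0\le l<d$, put
\begin{equation}
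A_k(y)=\prod_{|j|\le k}\bigl(A(y)+jyB'(y)\bigr),\qquad
\kappa_k=(-1)^{k\binom d2}\prod_{|j|<k}\prod_{a=1}^d\bigl(A(u_a)+ju_aB'(u_a)\bigr)^{k-|j|}.
\end{equation}
Define a bilinear operator on polynomials in $q_1,q_2,\dots$ by
\begin{equation}\label{eq:Tn}
\sT_n(f\otimes g)=\frac{\kappa_k}{l!}\oint\!\cdots\!\oint f(q+\sigma)\,g(q-\sigma)\,\Delta(y)^2\prod_{j=1}^l\frac{A_k(y_j)\,dy_j}{2\pi i\,B(y_j)},
\qquad \sigma=k[B]+\sum_{j=1}^l[y_j],
\end{equation}
where the contours enclose all roots of $B$. For $d=\infty$ we set $k=0$, $l=n$, and interpret each integral by the rule $y^s\mapsto q_{s+1}$. For finite $d>n$ this rule agrees with~\eqref{eq:Tn}. Denote by $\sT_n^{(i)}$ the operator acting on the weight $q^{(i)}$.

\begin{theorem}\label{thm:confluent}
Let the weights have ranks at most $d_1,d_2,d_3$ satisfying~\eqref{eq:spherical}, or at most $(1,\infty,\infty)$ or $(2,2,\infty)$. Then
\begin{equation}\label{eq:confluent}
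Z\,\vartheta^2Z-(\vartheta Z)^2=\sum_{n=1}^{n_{\max}}(-1)^{n-1}n^2\,t^{n^2}\,\sT_n^{(1)}\sT_n^{(2)}\sT_n^{(3)}(Z\otimes Z).
\end{equation}
\end{theorem}

\begin{proof}
For finite $d_i$, the coefficients of $t^E$ on both sides are polynomials in the coefficients of the three pairs $(A,B)$. So we may assume that each $B$ has simple nonzero roots. Then the weight has the form~\eqref{eq:miwa}, with
\[
A(u_a)+ju_aB'(u_a)=(N_a+j)\,u_aB'(u_a).
\]
A balanced vector of level $n$ has $n_a=k+1$ for $a$ in an $l$-element set $J$, and $n_a=k$ otherwise. We have $[N]_{k+1}=[N]_k\prod_{|j|\le k}(N+j)$ and $\prod_{a<b}(u_a-u_b)^2=(-1)^{\binom d2}\prod_aB'(u_a)$. Hence the expression~\eqref{eq:nu} equals
\[
\kappa_k\,\Delta\bigl((u_a)_{a\in J}\bigr)^2\prod_{a\in J}\frac{A_k(u_a)}{B'(u_a)}.
\]
This is the coefficient of $f(\bN+\bn)\,g(\bN-\bn)$ in the residue expansion of~\eqref{eq:Tn}. So~\eqref{eq:confluent} is~\eqref{eq:toda}.

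The coefficient of $t^E$ in~\eqref{eq:confluent} involves only finitely many $q^{(i)}_k$, and a truncated weight has finite rank. This covers the cases with $d_i=\infty$.
\end{proof}

\begin{corollary}\label{cor:poly}
Fix weights of finite ranks satisfying~\eqref{eq:spherical}. The weighted numbers of hypermaps with at most $E$ edges, separately for every genus, can be computed in a number of arithmetic operations polynomial in $E$.
\end{corollary}

\begin{proof}
Fix the three denominators, and regard the $d_1+d_2+d_3$ coefficients of the numerators as variables. The integrals in~\eqref{eq:Tn} depend only on the classes of the numerators of the integrands modulo $B(y_j)$. Modulo $B(y)$, adding $[y]$ or $[B]$ to $q$ amounts to adding
\[
y\,\frac{B(u)-B(y)}{u-y}\qquad\text{or}\qquad uB'(u)-d\,B(u),
\]
respectively, to $A(u)$. So~\eqref{eq:confluent} is a closed equation in these variables.

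The coefficient $Z_E=[t^E]Z$ is a polynomial of degree at most $3E$ in them, and $Z_0=1$. Equation~\eqref{eq:confluent} expresses $E^2Z_E$ through $Z_0,\dots,Z_{E-1}$ by $O(E)$ products and substitutions. These involve polynomials of degree $O(E)$ in a bounded number of variables. Taking the logarithm also has polynomial cost. By~\eqref{eq:euler}, the genus $g$ part of $[t^E]F$ is its homogeneous component of degree $E+2-2g$.
\end{proof}

For triangulations of minimal degree at least five, for instance, the three fractions~\eqref{eq:AB} are $u^{-2}$, $u^{-3}$, and $u^{-4}(u-1)^{-1}$. The planar non-separable version of this problem is the subject of~\cite{Ber}.

\begin{example}[Type $D_4$]
Let each weight depend only on the parity of the degree, $q^{(i)}_k=N_{i,+}+(-1)^kN_{i,-}$. For $\sigma\in\{\pm\}^3$, let $\alpha_\sigma$ be the vector that raises each $N_{i,\sigma_i}$ by one. Let $\mathbf 1$ raise all six parameters by one. Then~\eqref{eq:toda} becomes
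\begin{multline*}
Z\,\vartheta^2Z-(\vartheta Z)^2=t\sum_{\sigma\in\{\pm\}^3}\Bigl(\prod_{i=1}^3\sigma_iN_{i,\sigma_i}\Bigr)Z(\bN+\alpha_\sigma)\,Z(\bN-\alpha_\sigma)\\
+256\,t^4\Bigl(\prod_{i=1}^3N_{i,+}N_{i,-}\Bigr)Z(\bN+\mathbf1)\,Z(\bN-\mathbf1).
\end{multline*}
At $N_{i,-}=-N_{i,+}$ the solution counts the hypermaps with all degrees odd. These are the hypermaps that are counted with a spin sign in~\cite{ABDKS}.
\end{example}

\begin{example}[Type $E_6$]
The following case can be checked by hand and involves all three levels. Take $q^{(1)}=(\eta,1,0,\dots)$ and $q^{(2)}=q^{(3)}=(0,0,1,0,\dots)$. The hypermaps are the quotients of the tetrahedron by the subgroups of orders $1$, $2$, $4$ of its rotation group, so
\[
F=\tfrac1{12}t^{12}+\tfrac12\eta^2t^6+\tfrac13\eta^3t^3 .
\]
The right-hand side of~\eqref{eq:confluent} involves the derivatives
\[
\partial_{q^{(2)}_1}\partial_{q^{(3)}_1}F=t^4+\eta t,\qquad
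\partial_{q^{(2)}_2}\partial_{q^{(3)}_2}F=\tfrac12t^8+\eta t^5+\tfrac12\eta^2t^2 .
\]
They enter through the combination $\Psi=2(t^4+\eta t)^2+t^8+2\eta t^5+\eta^2t^2=3t^2(t^3+\eta)^2$. After division by $Z^2$, the levels $1$, $2$, $3$ contribute $\eta t\,\Psi$, $4t^4\,\Psi$, and $-27\eta t^9$. Their sum is $12t^{12}+18\eta^2t^6+3\eta^3t^3=\vartheta^2F$, as required.
\end{example}

\appendix

\section{The sign of the Laplace expansion}\label{app:sign}

We compute the sign in the proof of Lemma~\ref{lem:leveln}. The columns of $\cD_V$ are initially ordered as all $\zeta x^jf_a$, followed by all $x^jf_a$. We rearrange them in three steps.

First, collect the columns into blocks according to $a$. The exponent of $-1$ is $\sum_{a<b}N_aN_b$. After applying Lemma~\ref{lem:basis}, the labels in the block $a$ come in the order
\[
l=1,2,\dots,N_a,\ 0,-1,\dots,1-N_a .
\]

Second, within each block put the labels $l>-n_a$ first, in increasing order, followed by the others in decreasing order. If $n_a\ge0$, we reverse $n_a$ columns and move them past $N_a$ columns. If $n_a=-r<0$, we reverse $r$ columns and move them past $N_a-r$ columns. In both cases the exponent is congruent to $n_aN_a+\binom{n_a}2$ modulo $2$.

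Third, move all columns assigned to $S$ to the front. The exponent is $\sum_{a<b}(N_a-n_a)(N_b+n_b)$.

Modulo $2$, the total exponent is
\[
\sum_{a<b}(N_an_b+n_aN_b+n_an_b)+\sum_a\Bigl(n_aN_a+\binom{n_a}2\Bigr)=nN+\binom n2 .
\]

\section{Doubly correlated Wishart matrices}\label{app:wishart}

Let $G$ be a complex $N\times N$ random matrix with density proportional to $\exp(-\Tr\mathsf AG\mathsf BG^*)$, where $\mathsf A$ and $\mathsf B$ are positive definite. Character expansions for this model were developed in~\cite{SMM}, and the mean eigenvalue density of $GG^*$ was computed in~\cite{WWG}. The argument of Theorem~\ref{thm:pfaffian} gives the joint density in closed form when each of the two matrices has two eigenvalues of equal multiplicity.

\begin{proposition}
Let $N=2k$. Assume that $\mathsf A$ has eigenvalues $ae^{\pm\alpha}$ and $\mathsf B$ has eigenvalues $be^{\pm\beta}$, each of multiplicity $k$, where $a,b,\alpha,\beta>0$. Then the joint density of the eigenvalues $y_1,\dots,y_N$ of $GG^*$ is proportional to $\Delta(y)\Pf\bigl(W(y_i,y_j)\bigr)$, where
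\[
W(y,y')=\int_{\alpha-\beta}^{\alpha+\beta}\Bigl(e^{-ab(ye^{-s}+y'e^{s})}-e^{-ab(ye^{s}+y'e^{-s})}\Bigr)ds .
\]
\end{proposition}

\begin{proof}
Use the singular value decomposition of $G$ and the expansion $e^{\Tr M}=\sum_\lambda s_\lambda(\delta)s_\lambda(M)$, where a Schur function of a matrix is evaluated at its eigenvalues. Integration over the two unitary factors shows that the density is proportional to
\[
\Delta(y)^2\sum_{\ell(\lambda)\le N} s_\lambda(\delta)\,\frac{s_\lambda(\mathsf A)\,s_\lambda(\mathsf B)\,s_\lambda(-y)}{s_\lambda(\mathrm{Id}_N)^2}.
\]
Pass to the sets $S=\{\lambda_j+N-j\}$, and put $v_x=a^x(e^{-\alpha x},e^{\alpha x})$ and $w_x=b^x(e^{-\beta x},e^{\beta x})$. By~\eqref{eq:weyl}, the expression above is proportional to
\[
\Delta(y)\sum_{S}\frac{\mathsf V(S;v)\,\mathsf V(S;w)}{\Delta(S)}\,\det\Bigl(\frac{(-y_j)^x}{x!}\Bigr)_{x\in S,\ j\le N}.
\]
By~\eqref{eq:okada2}, the fraction is, up to a constant sign, the Pfaffian on $S$ of the matrix
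\[
M_{xx'}=\frac{\langle v_x,v_{x'}\rangle\langle w_x,w_{x'}\rangle}{x'-x}=(ab)^{x+x'}\int_{\alpha-\beta}^{\alpha+\beta}2\sinh\bigl((x'-x)s\bigr)\,ds .
\]
The minor summation formula $\sum_S\Pf(M|_S)\det(T|_S)=\Pf(T^\top MT)$ of~\cite{IW} applies, since all series converge absolutely. It remains to note that
\[
\sum_{x,x'\ge0}M_{xx'}\,\frac{(-y)^x(-y')^{x'}}{x!\,x'!}=W(y,y').\qedhere
\]
\end{proof}

\end{document}
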